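# Bubbling formations and the mass defect of Toda systems at all critical parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wu and Zhang showed that SU(3) Toda solutions have at most three bubbling formations as the parameters tend to $(4\pi,4\pi N)$, under a hypothesis on the bubble heights. We classify the formations at all parameters, with no such hypothesis. At $(4\pi,4\pi N)$ we show that their third formation does not occur for generic weights, and we find the leading term of $\rho_2^k-4\pi N$ when bubbles collide. For the Toda system of any simple Lie algebra and any blow-up sequence, we prove a uniform profile formula and a Chen–Lin type expansion of the parameters. This gives compactness at critical parameters under a sign condition, and existence for SU(3).

## 1. Introduction

Let $(M,g)$ be a closed connected oriented surface of area 1, with Gauss curvature $K$ and mean-zero Green function $G$. Let $A=(a_{ij})$ be the Cartan matrix of a complex simple Lie algebra of rank $n$, and let $h_i>0$ be smooth. We study
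$$\Delta_g u_i+\sum_{j=1}^n a_{ij}\rho_j(h_je^{u_j}-1)=0,\qquad \int_M h_ie^{u_i}=1. \tag{1.1}$$
The SU(3) system has $n=2$ and $a_{12}=a_{21}=-1$. Put
$$L_i=\Delta_g\log h_i-2K+\sum_j a_{ij}\rho_j .$$

### 1.1 Earlier results

* Wu and Zhang [WZ] treat SU(3) with $\rho^k\to(4\pi,4\pi N)$. They assume that both components blow up and that their heights satisfy a comparison condition. They find at most three formations: separate bubbles, a nested collision (their case two), and a split collision (their case three). For collisions they obtain only upper bounds for $|\rho_2^k-4\pi N|$.
* Wei, Wu and Zhang [WWZ] allow $\rho^k\to(4\pi m_1,4\pi m_2)$. Their main theorem excludes bubble accumulation, assuming a curvature condition and the presence of a fully bubbling point. They also state a vanishing theorem for split collisions under a height hypothesis. We use neither result.
* Lee, Li, Wei, Yang and Zhang [LLWYZ] compute the degree for SU(3) at all noncritical parameters. They analyse blow-up with one parameter critical and the other noncritical, for suitably chosen weights. The quantity $\mathcal T$ below, the shape parameter of a collision, and the exclusion of splitting when $L_2>|\mathcal T|$ appear in their work in that setting.
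* For $n=1$, the uniform profile is due to Li [Li] and the expansion of the parameter to Chen and Lin [CL]. Analogues for fully bubbling Toda solutions are in [JLW, LWZh, LWZ].
* Local masses and a priori bounds at noncritical parameters are treated in [JLW, LWYZ] for rank two and in [LYZ] for $A_n,B_n,C_n,G_2$. The paper [W] finds the local masses for all types when the coefficients are constant.
* For SU(3), a solution exists if $M$ has positive genus and $\rho_1,\rho_2\notin4\pi\mathbb N$ [BJMR]. Some parameters with $\rho_1=4\pi$ are treated in [JLW].

### 1.2 Results

Throughout, $u^k$ solves (1.1) with $\rho^k\to\rho\in(0,\infty)^n$ and $\|u^k\|_\infty\to\infty$. We pass to subsequences freely and usually omit the index $k$. The functions $L_i$ are formed with the limit $\rho$.

Near $x\in M$ we use a holomorphic coordinate $z$ with $z(x)=0$, $g=e^\phi|dz|^2$ and $\phi(0)=0$. The letter $B$ denotes a small fixed closed disc about $0$. Planar integrals use Lebesgue measure. With $\bar u_i^k=\int_Mu_i^k$, put
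$$e^{w_i}=\tfrac14\rho_i^kh_ie^{u_i^k+\phi},\qquad c_i^2=\tfrac14\rho_i^ke^{\bar u_i^k}.$$

**Theorem 1 (any Cartan matrix, any blow-up sequence).**

(a) There are a finite nonempty set $S$ and vectors $\sigma(x)\in\mathbb Z_{\ge0}^n\setminus\{0\}$, $x\in S$, called *types*, such that $\rho_i^kh_ie^{u_i^k}$ converges to a measure with singular part $4\pi\sum_x\sigma_i(x)\delta_x$. Moreover $u_i^k-\bar u_i^k\to G_i$ in $C^1_{loc}(M\setminus S)$, and near $x\in S$ the function
$$\psi_i=\log h_i+\phi+G_i+2(A\sigma(x))_i\log|z|$$
is $C^1$.

(b) At $x\in S$ there are monic polynomials $p_j\to z^{\sigma_j}$ of degree $\sigma_j$ and vector polynomials $r_j\to0$ of degree less than $\sigma_j$, such that $P_j=|p_j|^2+|r_j|^2>0$ and
$$e^{w_i}=c_i^2\,e^{\psi_i+o(1)}\prod_jP_j^{-a_{ij}}\quad\text{uniformly on }B. \tag{1.2}$$

(c) Call $i$ *polar* if $(A\sigma(x))_i\ge1$ for some $x\in S$. A polar index always exists. Put
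$$m_i=\sum_{x\in S}\sigma_i(x),\qquad \Theta_i(x)=\int_B\frac{|r_i|^2}{P_i},\qquad R_i=\begin{cases}0,& i\text{ polar},\\ 4c_i^2\int_Mh_ie^{G_i},&\text{otherwise.}\end{cases}$$
Then $\Theta_i(x)\to0$, $\Theta_i(x)>0$ whenever $\sigma_i(x)\geq1$, and
$$\rho_i^k-4\pi m_i=\sum_{x\in S}\big(\Lambda_i(x)+o(1)\big)\Theta_i(x)+(1+o(1))R_i . \tag{1.3}$$
Here $\Lambda_i(x)$ is a convex combination of the numbers $L_i(x)+\sum_j\ell_jL_j(x)$, $\ell\in\mathcal N_i$, for a finite set $\mathcal N_i\subset\mathbb Z^n_{\ge0}$ depending only on $A$ and $i$.

(d) If $\sigma_i(x)\le2$, which always holds for SU(3), one can take $\Lambda_i(x)=L_i(x)$.

For the next theorem let $d\nu(\omega)=\pi^{-1}(1+|\omega|^2)^{-2}d^2\omega$, a probability measure on $\mathbb C$, and let
$$\Psi(\tau)=\int_{\mathbb C}\frac{\tau+\omega}{|\tau+\omega|}\,d\nu(\omega).$$
This map commutes with rotations. On $[0,\infty)$ it is continuous and increases strictly from $0$ towards $1$. So it is a homeomorphism of $\mathbb C$ onto the open unit disc.

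**Theorem 2 (all SU(3) formations, at any $\rho$).** Up to exchanging the indices, each $x\in S$ has type $(1,0)$, $(1,2)$ or $(2,2)$.

(i) *Type $(1,0)$.* There are $q\to0$ and $\mu\to0^+$ such that, uniformly on $B$,
$$e^{w_1}=\mu^2P_1^{-2}e^{\psi_1-\psi_1(0)+o(1)},\qquad P_1=|z-q|^2+\mu^2 .$$

(ii) *Type $(1,2)$.* There are $z_k,q,\xi\in\mathbb C$ and $\epsilon,\mu>0$, all tending to $0$, with $|q-z_k|+\mu\le C(|\xi|+\epsilon)$, such that uniformly on $B$
$$e^{w_1}=\frac{\mu^2}{|\xi|^2+\epsilon^2}\frac{\hat P_2}{P_1^2}\,e^{\psi_1-\psi_1(0)+o(1)},\qquad e^{w_2}=4\epsilon^2\frac{P_1}{\hat P_2^2}\,e^{\psi_2-\psi_2(0)+o(1)}. \tag{1.4}$$
Here $P_1=|z-q|^2+\mu^2$ and $\hat P_2=|(z-z_k)^2-\xi|^2+\epsilon^2$. The function $\psi_2$ is $C^2$, and
$$\mathcal T:=4\big(\partial_z^2\psi_2+(\partial_z\psi_2)^2\big)(0)=-L_2(x)\lim\overline{\Psi(\xi/\epsilon)} . \tag{1.5}$$

(iii) *Type $(2,2)$.* There are $z_k\to0$ and $d\to0^+$ such that the limit measures of $\tilde w_i(\zeta)=w_i(z_k+d\zeta)+2\log d$ carry the whole local mass. Up to exchanging the indices, one of the following holds.

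1. $\tilde w$ converges to an entire solution of the Toda system.
2. $\tilde w$ has exactly two blow-up points $\eta_1,\eta_2$, both of type $(0,1)$. Away from them $\tilde w_1$ converges to a solution of $\Delta w+8e^w=4\pi(\delta_{\eta_1}+\delta_{\eta_2})$.
3. $\tilde w$ has exactly one blow-up point, of type $(1,2)$. Away from it $\tilde w_1$ converges to an entire solution of $\Delta w+8e^w=0$.
4. $\tilde w$ has exactly two blow-up points, of types $(1,2)$ and $(1,0)$.
5. $\tilde w$ has exactly four blow-up points: $\zeta_1,\zeta_2$ of type $(1,0)$ and $\eta_1,\eta_2$ of type $(0,1)$. The cross-ratio $(\zeta_1,\zeta_2;\eta_1,\eta_2)$ is $-1$.

The profile formulas in (i) and (ii) apply again at the blow-up points of $\tilde w$.

By (1.4), the spherical Harnack bound $|z-q|^2e^{w_2}\le C$ holds exactly when $\xi/\epsilon$ is bounded. This is the *nested* collision. The *split* collision is the case $|\xi|/\epsilon\to\infty$. The law (1.5) decides between them unless $\mathcal T=L_2(x)=0$:

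* If $|\mathcal T|>|L_2(x)|$, there is no collision of type $(1,2)$.
* If $|\mathcal T|<|L_2(x)|$, the collision is nested, and $\xi/\epsilon\to\Psi^{-1}(-\overline{\mathcal T}/L_2(x))$.
* If $|\mathcal T|=|L_2(x)|\neq0$, the collision is split, and $\xi/|\xi|\to-\overline{\mathcal T}/L_2(x)$.

**Corollary 3 (the setting of [WZ]).** For SU(3), let $\rho=(4\pi,4\pi N)$. Either every point of $S$ has type $(1,0)$ or $(0,1)$, or $S$ consists of one point $x_0$ of type $(1,2)$ and $N-2$ points of type $(0,1)$. In the second case
$$\rho_2^k-4\pi N=\big(L_2(x_0)+o(1)\big)\,\pi\epsilon^2\int_0^{\pi/2}\frac{d\vartheta}{\sqrt{\epsilon^2+|\xi|^2\sin^2\vartheta}},$$
$$\rho_1^k-4\pi=\big(L_1(x_0)+o(1)\big)\pi\mu^2\log\mu^{-2}+\frac{(4+o(1))\mu^2}{|\xi|^2+\epsilon^2}\,\frac{\int_Mh_1e^{G_1}}{h_1(x_0)e^{G_1(x_0)}} .$$
For each $h_1$ there is a $C^\infty$-residual set of $h_2$ for which the split collision occurs for no $N$.

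**Corollary 4 (compactness and existence at critical parameters).** Fix $\rho$ and let $I=\{i:\rho_i\in4\pi\mathbb N\}$. Assume one of the following.

* (α) The system is SU(3), and $L_i$ has no zero on $M$ for each $i\in I$.
* (β) $A$ is arbitrary, and either $I=\emptyset$, or all $L_j>0$ on $M$, or all $L_j<0$ on $M$.

Then the solutions are uniformly bounded for all parameters $\rho'$ near $\rho$ with $(\rho_i'-\rho_i)L_i\le0$ for $i\in I$. In particular the solution set at $\rho$ is compact. In case (α), if $M$ has positive genus, (1.1) has a solution at $\rho$.

For any $g,h_1,h_2$, condition (α) holds at $(4\pi m_1,4\pi m_2)$ once $|2m_1-m_2|$ and $|2m_2-m_1|$ are large. This includes $(4\pi,4\pi N)$ for all large $N$.

Some condition on the $L_i$ is necessary for compactness. On the round sphere take $h_i=1$ and $A\rho=8\pi(1,\dots,1)$. Then $L_i\equiv0$, and $u_i=\log\operatorname{Jac}\varphi$ is a solution for every Möbius map $\varphi$.

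**What is new.** To my knowledge the following are new in this generality: Theorem 1(b)–(d), the list in Theorem 2(iii), formulas (1.4)–(1.5) when both parameters are critical, and the two corollaries. The list of SU(3) types is known, as are Theorem 1(a) and the case $I=\emptyset$ of Corollary 4 for the systems listed in §1.1. When only one parameter is critical, the SU(3) results overlap with [LLWYZ], and I claim no priority there. The classification gives necessary conditions; I do not construct each formation on a prescribed closed surface.

**Method.** The Toda system is classically a zero-curvature equation [LS], and this geometry was used for fully bubbling solutions in [JLW]. With variable $h_i$ the curvature is not zero, but it stays bounded through blow-up. The radial gauge (see [U]) then turns $u^k$ into a convergent sequence of holomorphic vector functions. Weierstrass division gives (1.2), and the curvature formula for a line subbundle gives (1.3).

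## 2. The holomorphic representation

Write $\partial=\partial_z$. In a chart, (1.1) reads
$$\partial\bar\partial w_i+\sum_ja_{ij}e^{w_j}=\kappa_i, \tag{2.1}$$
with $\kappa_i\to\frac14e^\phi L_i$ smoothly.

Call a sequence of smooth solutions of (2.1) on a plane domain *admissible* if the $\kappa_i$ converge in $C^\infty_{loc}$ and $w_i-2\log c_i\to W_i$ in $L^1_{loc}$ for some constants $c_i>0$. Since $\Delta_gu_i^k$ is bounded in $L^1$, our sequence is admissible in every chart, with $W_i=\log h_i+\phi+G_i$. The local arguments below use only admissibility.

Put $U=A^{-1}(w-2\log c)$ and $b=A^{-1}\kappa$. Then $\partial\bar\partial U_j+e^{w_j}=b_j$.

### 2.1 A connection with bounded curvature

Take Chevalley generators with
$$[X_l,Y_j]=\delta_{lj}T_j,\qquad [T_j,X_l]=a_{lj}X_l,\qquad [T_j,Y_l]=-a_{lj}Y_l.$$
Fix $i$ and let $V$ be the $i$-th fundamental representation. It has a Hermitian product, linear in the first argument, with $X_j^*=Y_j$ and $T_j^*=T_j$. A unit highest vector $\mathbf e$ satisfies $X_j\mathbf e=0$, $T_j\mathbf e=\delta_{ij}\mathbf e$ and $\|Y_j\mathbf e\|=\delta_{ij}$. Define a unitary connection by
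$$D=\partial-\tfrac12\sum_j\partial U_j\,T_j+\sum_je^{w_j/2}Y_j,\qquad \bar D=\bar\partial+\tfrac12\sum_j\bar\partial U_j\,T_j-\sum_je^{w_j/2}X_j .$$
In $F=[\bar D,D]$ the $X_l$ and $Y_l$ terms cancel, because $dw=A\,dU$. What remains is
$$F=-\sum_j(\partial\bar\partial U_j+e^{w_j})T_j=-\sum_jb_jT_j .$$
This is locally bounded uniformly in $k$.

The section $s=e^{-U_i/2}\mathbf e$ never vanishes, and
$$\bar Ds=0,\qquad Ds=-\partial U_i\,s+e^{w_i/2}Y_is,\qquad \|s\wedge Ds\|=e^{w_i/2}\|s\|^2. \tag{2.2}$$

Let $F_0=F+b_i$. It is self-adjoint, $F_0s=0$, and $[F_0,Y_l]=\kappa_lY_l$. The space $\mathbf e^\perp$ is spanned by the vectors $Y_{l_1}\cdots Y_{l_m}Y_i\mathbf e$. Hence the eigenvalues of $F_0$ on $s^\perp$ are $\kappa_i+\sum_j\ell_j\kappa_j$, with $\ell$ in a finite set $\mathcal N_i\subset\mathbb Z^n_{\ge0}$. The eigenvalue on $Y_is$ is $\kappa_i$.

For any nowhere zero section $v$ with $\bar Dv=0$, differentiating $\partial\|v\|^2=\langle Dv,v\rangle$ gives
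$$\partial\bar\partial\log\|v\|^2=-b_i+\frac{\langle F_0v,v\rangle}{\|v\|^2}+\frac{\|v\wedge Dv\|^2}{\|v\|^4}. \tag{2.3}$$

**Lemma 5.** About any point, taken as $0$, there is a disc independent of $k$ with a smooth frame $e_1,e_2,\dots$ such that $\bar De_a=0$. Its Gram matrix $H$ satisfies $H(0)=I$, and $H,H^{-1}$ are bounded in $W^{2,4}$ uniformly in $k$.

*Proof.* Use a unitary frame that is parallel along rays from $0$. In it $\bar D=\bar\partial-\mathcal A$ with $|\mathcal A|\le C|z|\sup|F|$. Let $\chi$ be a cutoff to a sufficiently small fixed disc. Solve
$$\Phi=I+\frac1{\pi z}*(\chi\mathcal A\Phi)$$
by contraction in $C^0$, with $|\Phi-I|\le\frac12$. By elliptic regularity and the Calderón–Zygmund inequality, $\Phi$ is smooth and uniformly bounded in $W^{1,4}$. Where $\chi=1$, its columns form a holomorphic frame, with $H=\Phi^*\Phi$.

In this frame
$$\bar D=\bar\partial,\qquad D=\partial+\Gamma,\qquad \Gamma=H^{-1}\partial H,\qquad \bar\partial\Gamma=F.$$
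So $\Gamma$ is bounded in $L^4$ and $\bar\partial\Gamma$ in $L^\infty$. On a smaller disc, $\Gamma$ is therefore bounded in $W^{1,4}$ and $H$ in $W^{2,4}$. A bounded constant change of frame makes $H(0)=I$. ∎

From now on we work in these frames. We write $|\cdot|$ for the Euclidean norm of components and $\|\cdot\|$ for the bundle norm; the two are uniformly comparable. We may assume $H\to H^\infty$ in $C^1$.

### 2.2 Proof of Theorem 1(a)

The section $s$ is now a holomorphic vector function. The subharmonic function $\log|s|^2=-U_i+O(1)$ is bounded in $L^1$, so it is locally bounded above. Hence $s\to s^\infty$ locally uniformly, and the $L^1$ bound gives $s^\infty\not\equiv0$. Let $\sigma_i$ be its vanishing order at $0$. Then
$$e^{-U_i}\to\|s^\infty\|^2\ \text{ in }C^1,\qquad \log\|s^\infty\|^2-2\sigma_i\log|z|\in W^{2,4}\ \text{ near }0. \tag{2.4}$$
So near $0$, $e^{w_i}=b_i-\partial\bar\partial U_i$ converges to $\pi\sigma_i\delta_0$ plus an integrable function.

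Do this for every $i$, and let $S$ be the discrete set where $\sigma\ne0$. Off $S$ we have $w_i-2\log c_i\to W_i$ in $C^1_{loc}$. Near a point of $S$, the function $\psi_i=W_i+2(A\sigma)_i\log|z|$ is $C^1$. Since the local masses are bounded, so is $c_i$. Say $c_i\to c_i^\infty$. Then
$$e^{w_i}\rightharpoonup\pi\sum_{x\in S}\sigma_i(x)\delta_x+(c_i^\infty)^2e^{W_i}. \tag{2.5}$$
On $M$ the set $S$ is finite. It is nonempty, since otherwise $u^k$ would be bounded. This proves (a).

If $(A\sigma(x))_i\ge1$, then $e^{W_i}$ is not integrable at $x$, so $c_i^\infty=0$. Every $x\in S$ has such an index, because $A^{-1}$ has positive entries. Such an index has $\sigma_i(x)\ge1$, because $a_{ij}\le0$ for $j\neq i$.

### 2.3 Proof of Theorem 1(b)

If $\sigma_i=0$, put $p_i=1$ and $r_i=0$. Suppose $\sigma_i\ge1$, and write $s^\infty=z^{\sigma_i}v^\infty$. Multiply $s$ by a fixed constant and rotate the frames so that $v^\infty(0)=e_1$.

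The first component of $s$ has exactly $\sigma_i$ zeros near $0$, and they tend to $0$. Let $p$ be the monic polynomial with these zeros. Divide:
$$s=pv+r,\qquad \deg r<\sigma_i . \tag{2.6}$$
The first component of $r$ is zero. The formula
$$v(z)=\frac1{2\pi \mathrm i}\oint\frac{s(\zeta)\,d\zeta}{p(\zeta)(\zeta-z)}$$
shows that $v\to v^\infty$ and $r\to0$. Since $s$ has no zeros, $p$ and $r$ have no common zero.

Put $\gamma=pe_1+r$ and $P_i=|\gamma|^2$. The matrix with columns $v,e_2,e_3,\dots$ sends $\gamma$ to $s$. Both this matrix and $H$ equal $I+O(|z|)+o(1)$. So, for $B$ small,
$$\|s\|^2=(1+O(|z|)+o(1))P_i,\qquad \|v\wedge s\|=(1+O(|z|)+o(1))|r|. \tag{2.7}$$
Away from $0$, $\|s\|^2/P_i\to\|v^\infty\|^2$ uniformly. By (2.7) this convergence is uniform on all of $B$. Thus each $U_j+\log P_j$ converges uniformly on $B$. Multiplying by $A$ gives (1.2). ∎

We shall often use the following consequence of (2.6):
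$$s\wedge Ds=p^2\beta+p\,(v\wedge Dr+r\wedge Dv)-p'\,v\wedge r+r\wedge Dr,\qquad \beta:=v\wedge Dv. \tag{2.8}$$

If $\sigma_i=1$, write $p=z-q$ and $\mu=|r|$. Evaluating (2.2) and (2.8) at $q$, and integrating $\mu^2/P_i$ over $B$, we get
$$e^{w_i(q)}=(1+o(1))\mu^{-2},\qquad \Theta_i=(\pi+o(1))\mu^2\log\mu^{-2}. \tag{2.9}$$
With $\lambda=u_i^k(q)$, this says $\Theta_i\sim4\pi\lambda e^{-\lambda}/(\rho_ih_i(x))$. So for $n=1$, formula (1.3) recovers the leading term of [CL]. (The constants printed in [WZ, Theorem 2.1] differ from these. Ours agree with the intermediate computations in [WZ, §2].)

## 3. The mass defect: proof of Theorem 1(c)

Fix $i$ and a point with $\sigma_i\ge1$, and write $c=c_i$. Write $r=\epsilon y$, where the coefficient vector of the polynomial $y$ has norm 1. Then $y\to y^\infty\ne0$. Put
$$f=|r|/|\gamma|\le1,\qquad \theta^2=\Theta_i=\int_Bf^2 .$$

Away from $0$ we have $f=O(\epsilon)$, so $\theta\to0$. Also $f/\epsilon\to|y^\infty|/|z|^{\sigma_i}$, which is not in $L^2$ because $\deg y^\infty<\sigma_i$. Fatou's lemma gives the first of the following statements, and the other two follow from it:
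$$\epsilon=o(\theta),\qquad f^2/\theta^2\rightharpoonup\delta_0,\qquad \|f\|_{L^{3/2}(B)}=o(\theta). \tag{3.1}$$

Let $v^\perp$ be the component of $v$ orthogonal to $s$. By (2.7), $\|v^\perp\|=(1+O(|z|)+o(1))f$. Since $\bar DDv=Fv$ and $F_0s=0$,
$$\bar\partial\beta=v\wedge F_0v^\perp,\qquad|\bar\partial\beta|\le Cf. \tag{3.2}$$

**Lemma 6.** In the interior of $B$, $\beta/(c+\theta)$ converges in $L^2_{loc}$ to a holomorphic $\beta^\infty$, and
$$\frac{\|\beta^\infty\|}{\|v^\infty\|^2}=e^{W_i/2}\lim\frac c{c+\theta}.$$
In particular, if $(A\sigma)_i\ge1$ at this point, then $c=o(\theta)$.

*Proof.* By (2.2) and (2.8), on compact subsets of $B\setminus\{0\}$,
$$\|\beta\|/\|v\|^2=e^{w_i/2}+O(\epsilon). \tag{3.3}$$
The Cauchy–Pompeiu formula reads
$$\beta(z)=\frac1{2\pi\mathrm i}\oint_{\partial B}\frac{\beta(\zeta)\,d\zeta}{\zeta-z}+\frac1\pi\int_B\frac{\bar\partial\beta(\zeta)}{z-\zeta}. \tag{3.4}$$
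The first term is holomorphic and locally $O(c+\epsilon)$. The second is $o(\theta)$ in $L^2(B)$, by (3.1), (3.2) and Young's inequality with $1/z\in L^{6/5}_{loc}$. This gives the convergence, and (3.3) identifies the norm of the limit. If $(A\sigma)_i\ge1$, then $e^{W_i}$ is unbounded at $0$ while $\beta^\infty$ is bounded there. So $c/(c+\theta)\to0$. ∎

Let $0\le\chi\le1$ be a cutoff supported in the interior of $B$ and equal to 1 near $0$. Subtracting (2.3) for $v$ from (2.3) for $s$ gives the exact identity
$$\int\chi e^{w_i}=\int\chi\,\partial\bar\partial\log\frac{\|s\|^2}{\|v\|^2}+\int\chi\frac{\langle F_0v^\perp,v^\perp\rangle}{\|v\|^2}+\int\chi\frac{\|\beta\|^2}{\|v\|^4}. \tag{3.5}$$

*First term.* It equals $\pi\sigma_i+\int(\partial\bar\partial\chi)\log(\|s\|^2/\|pv\|^2)$. On the support of $\nabla\chi$, the logarithm is $2\operatorname{Re}(m/p)+O(\epsilon^2)$, where $m=\langle r,v\rangle/\|v\|^2$. On the same set,
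$$\bar\partial m=\frac{\langle v\wedge r,\beta\rangle}{\|v\|^4}=O(\epsilon(c+\epsilon)).$$
After one integration by parts, the first term is therefore
$$\pi\sigma_i+O(\epsilon c+\epsilon^2)=\pi\sigma_i+o(c^2+\theta^2).$$

*Second term.* By (3.1) and the list of eigenvalues of $F_0$, it equals $(\frac14\Lambda_i+o(1))\theta^2$, with $\Lambda_i$ a convex combination of the stated form.

*Third term.* By Lemma 6, it equals $c^2\int\chi e^{W_i}+o(c^2+\theta^2)$ if $(A\sigma)_i\le0$. It is $o(\theta^2)$ if $(A\sigma)_i\geq1$.

Near any point with $\sigma_i=0$, we have $e^{w_i}/c^2\to e^{W_i}$ uniformly, by (2.4) and $a_{ij}\le0$ for $j\ne i$. Now sum over $M$, using $\rho_i^kh_ie^{u_i^k}dV_g=4e^{w_i}d^2z$. If $i$ is not polar, the terms with $c^2$ add up to $(1+o(1))R_i$. If $i$ is polar, they are $o(\sum_x\Theta_i(x))$ by Lemma 6. This proves (1.3). ∎

## 4. The coefficient: proof of Theorem 1(d)

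Let $v^{\perp\perp}$ be the component of $v$ orthogonal to both $s$ and $Ds$. Since $F_0=\kappa_i$ on $Y_is$,
$$\langle F_0v^\perp,v^\perp\rangle=\kappa_i\|v^\perp\|^2+O(\|v^{\perp\perp}\|^2).$$
So it suffices to prove $\int\chi\|v^{\perp\perp}\|^2=o(c^2+\theta^2)$ when $\sigma_i\le2$.

Fix $\eta>0$; constants may now depend on it. Since $\|v^{\perp\perp}\|\le Cf$, it is enough to show that the integral of $f^2$ over $\{\|v^{\perp\perp}\|>\eta f\}$ is $o(c^2+\theta^2)$.

The part of this set where $f<|\beta|$ contributes at most $\int_{|z|<\delta}|\beta|^2+C_\delta\epsilon^2$, for any small $\delta$. This is negligible by Lemma 6 and (3.1). Let $E$ be the remaining part. There $|p||\beta|\le|r|$, so
$$\eta f\,\|s\wedge Ds\|\le\|v\wedge s\wedge Ds\|=\|v\wedge r\wedge(pDv+Dr)\|\le C(|r|^2+|r\wedge r'|).$$
Put
$$Z=\gamma\wedge\gamma'=e_1\wedge(pr'-p'r)+r\wedge r'.$$
On $E$, (2.8) gives $s\wedge Ds=v\wedge(pr'-p'r)+r\wedge r'+O(|\gamma||r|)$. Hence $|Z|\le C(\|s\wedge Ds\|+|\gamma||r|)$, and so
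$$f|Z|\le C(|r|^2+|r\wedge r'|)\quad\text{on }E. \tag{4.1}$$
We show that $\int_Ef^2=o(\theta^2)$.

If $\sigma_i=1$, then $|Z|=|r|=\epsilon$ and $r'=0$. So $f\le C\epsilon$ on $E$, and we are done by (3.1).

Let $\sigma_i=2$. Write $y=y_0+y_1z$ and $\omega=|y_0\wedge y_1|$. Then $\omega=|y\wedge y_1|\le|y|$.

**The set $E_1=E\cap\{|y|^2\le\omega\}$.** It is null if $\omega=0$, so assume $\omega>0$. By (4.1), $f|Z|\le C\epsilon^2\omega\le C\epsilon|r|$. In particular $|Z|\le C\epsilon|\gamma|$. By Gram–Schmidt,
$$|Z\wedge Z'|=|\gamma|\,|\gamma\wedge\gamma'\wedge\gamma''|=2\epsilon^2\omega|\gamma|,$$
where the wedge on the left is taken in $\Lambda^2(\Lambda^2V)$. Therefore, on $E_1$,
$$f\le C\frac{\epsilon^2\omega}{|Z|}\le C\epsilon\frac{|Z\wedge Z'|}{|Z|^2}.$$
The polynomial $Z$ has degree at most 2 and no zeros, so
$$\int_{\mathbb C}\frac{|Z\wedge Z'|^2}{|Z|^4}=\int_{\mathbb C}\partial\bar\partial\log|Z|^2\le2\pi.$$
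Thus $\int_{E_1}f^2\le C\epsilon^2=o(\theta^2)$.

**The set $E_2=E\setminus E_1$.** Here (4.1) gives
$$f\le\min\Big\{1,\ \frac{C\epsilon|y|^2}{|py'-p'y|}\Big\}. \tag{4.2}$$
We may restrict to any smaller fixed disc, at the cost of $O(\epsilon^2)$. There are two cases.

*Case $y^\infty(0)\ne0$.* Near $0$ we have $|y|\asymp1$. The Euclidean product of $py'-p'y$ with $y^\infty(0)$ converges to a function with a simple zero at $0$. So $|py'-p'y|\ge|z-a|/C$ for some $a\to0$, and (4.2) gives $\int_{E_2}f^2\le C\epsilon^2\log(1/\epsilon)$.

Within a fixed small distance $\delta$ of a root $z_0$ of $p$, we have $|p|\le2\delta|z-z_0|$ for large $k$. Hence
$$\theta^2\ge C^{-1}\delta^{-2}\epsilon^2\log(\delta^4/\epsilon^2),$$
with $C$ independent of $\delta$. Since $\delta$ is arbitrary,
$$\epsilon^2\log(1/\epsilon)=o(\theta^2). \tag{4.3}$$
This settles the first case.

*Case $y^\infty(0)=0$.* Write $y=\zeta y_1+y_*$, with $\zeta=z-a$ and $y_*\perp y_1$. Then $a\to0$, $y_*\to0$ and $|y_1|\to1$. On $E_2$, for large $k$,
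$$|y|^2>\omega=|y_1||y_*|\ge2|y_*|^2,$$
so $|y|^2\le2|\zeta|^2$.

Put $\alpha^2=p(a)$, which tends to $0$. The $y_1$-component of $py'-p'y$ is $(\alpha^2-\zeta^2)y_1$. So (4.2) gives
$$f\le\min\Big\{1,\ C\epsilon\Big(1+\frac{|\alpha|}{|\zeta-\alpha|}+\frac{|\alpha|}{|\zeta+\alpha|}\Big)\Big\}.$$
Hence $\int_{E_2}f^2=o(\epsilon^2\log(1/\epsilon))$.

It remains to bound $\theta$ from below. Put $J=p/\zeta=\zeta+p'(a)+\alpha^2/\zeta$. Then $f^2\ge C^{-1}\epsilon^2/(|J|^2+\epsilon^2)$. On the annulus $|\alpha|<|\zeta|<\delta$ we have $|J'|\le2$. For large $k$, the image of this annulus covers $\{|J|<\delta/2\}$ up to a null set. Changing variables gives $\theta^2\ge C^{-1}\epsilon^2\log(1/\epsilon)$. This settles the second case. ∎

## 5. Proof of Theorem 2

In this section $A$ is the SU(3) matrix.

### 5.1 Types and locations

We include the standard Pohozaev argument. Put $\mathcal S=\sum_i(\partial^2U_i-\frac12\partial U_i\,\partial w_i)$. Since $A$ is symmetric,
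$$\bar\partial\mathcal S=\sum_i(\partial b_i-b_i\partial w_i).$$
The right side converges in distributions to an integrable function. By (2.4), away from $0$ the limit of $\mathcal S$ is
$$\frac{\sigma_1+\sigma_2-\frac12\sigma\cdot A\sigma}{z^2}+\frac{\sum_i\sigma_i\partial\psi_i}{z}+(\text{a function in }L^4(B)).$$
Test the equation with $z^j\chi(z/\delta)$, first for $j=1$ and then for $j=0$. Let $k\to\infty$ and then $\delta\to0$. We obtain
$$\sigma_1^2-\sigma_1\sigma_2+\sigma_2^2=\sigma_1+\sigma_2,\qquad \sum_i\sigma_i\nabla\psi_i(0)=0. \tag{5.1}$$
The first equation says $(\sigma_1-\sigma_2)^2+(\sigma_1-1)^2+(\sigma_2-1)^2=2$. Its nonzero integer solutions are the stated types. Part (i) follows from (1.2) and (2.9).

### 5.2 Type $(1,2)$: the profile

Use the notation of §§2–3 with $i=2$, so that $\dim V=3$. Translate by the midpoint $z_k$ of the roots of $p$. Then $p=z^2-\xi$, and all limits are unchanged. Write $y=y_0+y_1z$ and $d^2=|\xi|+\epsilon$.

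The section $t=c^{-1}s\wedge Ds$ is holomorphic, because $s\wedge Fs=0$. By (2.2), $\|t\|^2$ is a fixed multiple of $e^{-U_1}$. Hence
$$\|t\|^2\asymp P_1=|z-q|^2+\mu^2,\qquad t\to z\,t_0,\qquad \frac{\|t_0\|^2}{\|v^\infty\|^4}=e^{\psi_2}, \tag{5.2}$$
where $t_0$ is holomorphic and $t_0(0)\ne0$.

We have $f\le C\epsilon/(|p|+\epsilon)$. So for $|z|=2d$, (3.4) gives
$$|\beta(z)|\le C(c+\epsilon)+C\epsilon\int_{\mathbb C}\frac{d^2\zeta}{(|\zeta^2-\xi|+\epsilon)|z-\zeta|}\le C(c+\epsilon/d).$$
For the last step, rescale by $d$ and use that either $|\xi|\ge d^2/2$ or $\epsilon\ge d^2/2$.

Put $\eta=\epsilon(|y_0|+d)+cd^2$. Inserting the bound for $\beta$ in (2.8), we get
$$\big|ct+\epsilon\,v\wedge\big(2zy_0+(z^2+\xi)y_1\big)\big|\le Cd^2\eta\quad\text{on }|z|=2d .$$
The expression inside is holomorphic, so Cauchy's estimates give
$$ct'(0)=-2\epsilon\,v(0)\wedge y_0+O(d\eta),\qquad ct''(0)=-2\epsilon\,v(0)\wedge y_1+O(\eta),\qquad ct(0)=O(d^2(\epsilon+\eta)).$$

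Since $|t'(0)|\asymp1$, the first estimate gives $c\le C\epsilon(|y_0|+d)$. Since $t''(0)$ is bounded, the second then gives $|y_1|\le C(|y_0|+d)$. Hence $|y_0|\ge1/C$.

Renormalize so that $\epsilon=|r(0)|$ and $|y_0|=1$. The first and third estimates, together with (5.2), now give
$$c_2^2e^{\psi_2(0)}=(4+o(1))\epsilon^2,\qquad |q|+\mu\le C(|\xi|+\epsilon). \tag{5.3}$$
Since $|r|^2=\epsilon^2(1+O(|z|))$, we have $P_2/\hat P_2\to1$ uniformly on $B$. By (5.3), $\hat P_2(q)\sim|\xi|^2+\epsilon^2$. So (1.2) at $q$, together with (2.9), gives
$$c_1^2e^{\psi_1(0)}(|\xi|^2+\epsilon^2)=(1+o(1))\mu^2. \tag{5.4}$$
Inserting (5.3) and (5.4) in (1.2) proves (1.4).

The substitution $z^2=\varrho e^{\mathrm i\vartheta}$, with $\varrho\in\mathbb R$ and $0<\vartheta<\pi$, gives
$$\int_{\mathbb C}\frac{\epsilon^2}{\hat P_2}=\pi\epsilon^2\int_0^{\pi/2}\frac{d\vartheta}{\sqrt{\epsilon^2+|\xi|^2\sin^2\vartheta}}\le\frac{\pi^2}2\epsilon . \tag{5.5}$$
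By (3.1), $\Theta_2$ is asymptotic to this integral.

### 5.3 Type $(1,2)$: the law (1.5)

We compute the residue of $\lim\beta/\epsilon$ in two ways. Put
$$Q=v^\infty\wedge y^\infty,\qquad \lambda=\lim c/\epsilon\in(0,\infty),\qquad \Psi_*=\lim\Psi(\xi/\epsilon).$$

*Regularity of the limit.* We have $F_0=\kappa_2\Pi_1+\kappa_1\Pi_2$, where $\Pi_1$ and $\Pi_2$ are the orthogonal projections onto the complements of the line $s$ and of the plane $t$. They converge boundedly, almost everywhere, to the projections defined by $v^\infty$, $t_0$ and $H^\infty$. These are Lipschitz. From $\bar\partial\Gamma^\infty=F^\infty$ we get $\Gamma^\infty\in C^{1,1/2}$. Hence $H^\infty$ and $\psi_2$ are $C^2$.

*The limit of $\beta/\epsilon$.* By (3.3), $\beta\to0$ away from $0$. So $Dv^\infty=(\partial\log\|v^\infty\|^2)v^\infty$. On $\Lambda^2V$ put
$$\nabla=D-2\,\partial\log\|v^\infty\|^2=\partial+\Gamma_*.$$
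This is the $(1,0)$ part of the Chern connection of the metric $\|\cdot\|_*=\|\cdot\|/\|v^\infty\|^2$. Dividing (2.8) by $\epsilon p^2$ gives, locally uniformly away from $0$,
$$\beta/\epsilon\to\beta_*:=\lambda z^{-3}t_0-\nabla(z^{-2}Q).$$

Let $I_j=\lim_{\delta\to0}\frac1{2\pi\mathrm i}\oint_{|z|=\delta}z^j\beta_*\,dz$. Taylor expansion gives, with all terms evaluated at $0$,
$$I_2=\lambda t_0+2Q,\qquad I_1=\lambda t_0'+Q'-\Gamma_*Q,\qquad I_0=\tfrac\lambda2t_0''-(\partial\Gamma_*)Q-\Gamma_*Q'. \tag{5.6}$$
The $\bar z$ term in the expansion of $\Gamma_*$ contributes nothing to these limits.

*The residues by Stokes' theorem.* We also have
$$I_j=\lim_{\delta\to0}\lim_{k\to\infty}\frac1{\pi\epsilon}\int_{|z|<\delta}z^j\,\bar\partial\beta .$$
Since $2z/p=(z-\sqrt\xi)^{-1}+(z+\sqrt\xi)^{-1}$,
$$\int_{|z|<\delta}\frac{|z|}{|p|}\le C\delta. \tag{5.7}$$
As $|\bar\partial\beta|\le C\epsilon/|p|$, it follows that $I_1=I_2=0$. Then (5.6) gives
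$$Q(0)=-\tfrac\lambda2t_0(0),\qquad I_0=\tfrac\lambda2\nabla^2t_0(0). \tag{5.8}$$

To compute $I_0$, write (3.2) as
$$\frac{\bar\partial\beta}\epsilon=-\kappa_2\frac{\langle v,s\rangle}{\|s\|^2}\,v\wedge y+\frac{\kappa_1}\epsilon\,v\wedge v^{\perp\perp}. \tag{5.9}$$

Consider the last term. From $s\wedge t=0$ we get $p\,v\wedge t=-r\wedge t$. So the holomorphic function $v\wedge t$ is $O(\epsilon)$ on $\partial B$, and hence on $B$. Therefore
$$\|v^{\perp\perp}\|=\frac{\|v\wedge t\|}{\|t\|}\le\frac{C\epsilon}{|z-q|},$$
and this term contributes $O(\delta)$.

For the first term, use $\langle v,y\rangle=O(|z|)+o(1)$ and $\|y\|^2/\|v\|^2=1+O(|z|)+o(1)$. They give
$$\frac{\langle v,s\rangle}{\|s\|^2}=\frac{\bar p}{\hat P_2}+\big(O(|z|)+o(1)\big)\frac\epsilon{\hat P_2}.$$
By (5.5) the error contributes $O(\delta)+o(1)$. By (5.7), replacing $\kappa_2\,v\wedge y$ by its value at $0$ costs $O(\delta)$.

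It remains to integrate $\bar p/\hat P_2$. We use two elementary Cauchy transforms:
$$\frac{\bar p}{|p|^2+\epsilon^2}=\int\frac{d\nu(\omega)}{p-\epsilon\omega},\qquad \int_{|z|<\delta}\frac{d^2z}{z^2-a}=-\pi\frac{\bar a}{|a|}\min\Big\{1,\frac{\delta^2}{|a|}\Big\}.$$
Taking $a=\xi+\epsilon\omega$ and applying Fubini's theorem gives
$$\int_{|z|<\delta}\frac{\bar p}{\hat P_2}=-\pi\overline{\Psi(\xi/\epsilon)}+o(1).$$
Hence $I_0=\kappa_2^\infty(0)\,\overline{\Psi_*}\,Q(0)$.

Comparing with (5.8), we obtain
$$\nabla^2t_0(0)=-\kappa_2^\infty(0)\,\overline{\Psi_*}\,t_0(0).$$
Take the $*$-product with $t_0(0)$. Since $t_0$ is holomorphic, (5.2) gives $\langle\nabla^2t_0,t_0\rangle_*=\partial^2\|t_0\|_*^2=\partial^2e^{\psi_2}$. As $4\kappa_2^\infty(0)=L_2(x)$, this is (1.5).

### 5.4 Type $(2,2)$

Let $\gamma_1,\gamma_2$ be the quadratic vector polynomials of §2.3. Let $z_k$ be the midpoint of the roots of $p_1$, and put
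$$d=\max_i\max\{|\gamma_i'(z_k)|,\ |\gamma_i(z_k)|^{1/2}\}.$$
Then $d>0$ and $d\to0$. The polynomials $d^{-2}\gamma_i(z_k+d\zeta)$ converge to quadratics $\gamma_i^*$ with leading coefficient $e_1$.

These limits have no common double zero. Indeed, by the choice of $z_k$ such a zero would be $\zeta=0$, which the choice of $d$ excludes.

By (1.2), $\tilde w$ is admissible on $\mathbb C$, with some constants $\tilde c_i$, with $\tilde\kappa\to0$, and with $\tilde U_i\to-\log|\gamma_i^*|^2$. So
$$e^{\tilde w_i}\rightharpoonup\partial\bar\partial\log|\gamma_i^*|^2.$$
This measure has mass $2\pi$, which is the whole local mass. The type of a blow-up point of $\tilde w$ is the pair of vanishing orders of $\gamma_1^*,\gamma_2^*$. By §5.1 it is $(1,0)$, $(0,1)$, $(1,2)$ or $(2,1)$. Now apply (2.5) to $\tilde w$.

* Suppose $\tilde c_1^\infty,\tilde c_2^\infty>0$. Then no index is polar, so $\tilde w$ has no blow-up point. This is formation 1.
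* Suppose $\tilde c_1^\infty>0=\tilde c_2^\infty$. Index 1 is not polar, so only the types $(0,1)$ and $(1,2)$ occur. Their second entries add up to 2. Passing to the limit in the first equation gives formation 2 or 3.
* Suppose $\tilde c_1^\infty=\tilde c_2^\infty=0$. Then the types add up to $(2,2)$, which gives formation 4 or 5.

In formation 5, the second identity of (5.1) at $\zeta_1$ reads
$$\frac2{\zeta_1-\zeta_2}=\frac1{\zeta_1-\eta_1}+\frac1{\zeta_1-\eta_2}.$$
This says that the cross-ratio is $-1$. ∎

*Remark.* All five formations occur for admissible sequences. For a basis $f_1,f_2,f_3$ of the polynomials of degree at most 2, the curve $\gamma=(f_1,\epsilon_1f_2,\epsilon_1\epsilon_2f_3)$ gives the classical entire solution
$$e^{w_1}=\partial\bar\partial\log|\gamma|^2,\qquad e^{w_2}=\partial\bar\partial\log|\gamma\wedge\gamma'|^2.$$
Contract it to a point. The choice $\epsilon_1=\epsilon_2=1$ gives formation 1. Now let $\epsilon_2\to0$. The basis $(\zeta^2-1,\zeta,1)$ gives formation 2 if $\epsilon_1=1$, and formation 5 if $\epsilon_1\to0$. The basis $(\zeta^2-\zeta,\zeta,1)$ gives formations 3 and 4 in the same way.

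## 6. Proofs of the corollaries

**Proof of Corollary 3.** Since $m_1\le1$, the only possible collision is a single point $x_0$ of type $(1,2)$. If it occurs, index 2 is polar, so $m_2=N$. The other points $x_1,\dots,x_{N-2}$ then have type $(0,1)$. Both limit measures are atomic, so
$$G_1=-4\pi\sum_{l\ge1}G(\cdot,x_l),\qquad G_2=12\pi G(\cdot,x_0)+8\pi\sum_{l\ge1}G(\cdot,x_l). \tag{6.1}$$

By (1.2), (2.9) and (5.3), the bubble at $x_l$, $l\ge1$, has width comparable to $c_2$, hence to $\epsilon$. So by (4.3),
$$\Theta_2(x_l)=O(\epsilon^2\log(1/\epsilon))=o(\Theta_2(x_0)).$$
The first expansion now follows from (1.3) and (5.5). Index 1 is not polar, and the second expansion follows from (1.3), (2.9) and (5.4).

For the last claim, fix $h_1$ and $N\ge2$. By (5.1), (6.1) and (1.5), a split collision imposes two conditions:

* At each of the $N-1$ points, $\nabla\log h_2$ equals a smooth function of the configuration $(x_0,\dots,x_{N-2})$. This function does not depend on $h_2$.
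* $(\mathcal T,L_2(x_0))=(ae^{\mathrm i\vartheta},a)$ for some $a,\vartheta\in\mathbb R$.

Cover the configuration space by countably many products $\mathcal K$ of disjoint closed coordinate discs. The set of $h_2$ for which some configuration in $\mathcal K$ satisfies both conditions is closed. We show that it has empty interior.

Add to $\log h_2$ a linear function on each disc and a homogeneous quadratic on the first disc, extended by fixed cutoffs. This family has $2(N-1)+3$ real parameters. A configuration together with $(a,\vartheta)$ prescribes the gradients of $\log h_2$ at all the points and its Hessian at $x_0$. It therefore determines the parameters uniquely and smoothly. So the bad parameters lie in the smooth image of a space of dimension $2(N-1)+2$, which is a null set.

Taking the countable union over $\mathcal K$ and $N$ gives a meagre set of $h_2$. ∎

**Proof of Corollary 4.** Suppose the bound fails. Then there is a blow-up sequence with $\rho^k\to\rho$ and $(\rho_i^k-\rho_i)L_i\le0$ for all $i\in I$.

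Let $i$ be a polar index. By Theorem 1(c), $\rho_i=4\pi m_i$, so $i\in I$. Under either hypothesis, every $\Lambda_i(x)$ has the strict sign of $L_i$. Also $R_i=0$, and some $\Theta_i(x)$ is positive. So (1.3) gives $(\rho_i^k-\rho_i)L_i>0$ for large $k$, a contradiction. Compactness follows by elliptic regularity.

In case (α) with positive genus, choose noncritical parameters $\rho^k\to\rho$ with $(\rho^k_i-\rho_i)L_i<0$ for $i\in I$. By [BJMR] there is a solution at each $\rho^k$. These solutions are uniformly bounded, so a subsequence converges to a solution at $\rho$. ∎
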